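\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Rk}[Thm]{Remark}
\makeatletter\let\c@equation\c@Thm\makeatother
\numberwithin{equation}{section}

\newcommand{\M}{\mathsf M}
\newcommand{\N}{\mathsf N}
\newcommand{\X}{\mathsf X}
\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\Clov}{\mathsf{Clov}}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\inp}{in}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Making every object bifibrant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A combinatorial model category is Quillen equivalent to one in which all objects are cofibrant, and also to one in which all objects are fibrant. We determine whether both can always be had at once. They cannot: the homotopy theory of spaces under $S^0$ has no such model. However, one exception is always enough, since we can make every object fibrant and every object but the terminal one cofibrant. We also show that no exception is needed for spaces, for $\infty$-categories, or for any pointed combinatorial model category. In particular, spaces and spectra have combinatorial models in which every weak equivalence is a homotopy equivalence.
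\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a Quillen model category, it is the \emph{bifibrant} objects, those both fibrant and cofibrant, which satisfy Whitehead's theorem and whose homotopy classes of maps are the correct ones. In a few examples every object is bifibrant. This is so for small categories, for modules over a Frobenius ring, and for Str{\o}m's model structure on topological spaces~\cite{Strom}. The last of these presents spaces up to homotopy equivalence, and not the usual homotopy theory of spaces. In the familiar models of that theory, or of spectra, limits and colimits lead out of the class of bifibrant objects.

Half of this difficulty can always be removed by changing the model. Dugger~\cite{Dugger} showed that every combinatorial model category is Quillen equivalent to one in which all objects are cofibrant, and Ching and Riehl~\cite{CR} built such models from coalgebras. Nikolaus~\cite{Nikolaus} and Bourke~\cite{Bourke} showed that all objects can instead be made fibrant, by equipping them with chosen fillers. Bourke and Henry~\cite{BH} extended both the algebraic and the coalgebraic construction to weak model categories. But each construction secures one property at the expense of the other, and these results leave open the following question: \emph{is every combinatorial model category Quillen equivalent to one in which all objects are bifibrant?}

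The purpose of this paper is to answer it. The answer is no, but it fails by the smallest possible margin: all objects can be made bifibrant with the single exception of the terminal one. Moreover, the exception disappears for spaces, for $\infty$-categories, and for all pointed homotopy theories, hence for all stable ones.

Our method comes from the lifting theorem of Garner, K\k{e}dziorek and Riehl~\cite[\S2]{GKR}. They replace a lifting \emph{property} by a \emph{structure}, which they call a cleavage. Cloven objects form a locally presentable category, even though the objects which merely admit a cleavage do not, and the universal constructions of that category then supply what is needed. We apply this idea in such a way that cofibrancy, too, can be read off from the cleavage. A cloven fibrant object will be cofibrant as long as its chosen fillers satisfy no unexpected relations, and the absence of unexpected relations passes to subobjects and to non-empty products. This parallels the classical fact that subalgebras and non-empty products of absolutely free algebras are absolutely free. The cofibrant cloven objects, together with the terminal object, therefore form a locally presentable category of their own. We carry this out in Section~\ref{sec:one}, and show in Section~\ref{sec:obstruction} that the terminal object is a real obstacle.

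To make the terminal object cofibrant, we must allow fillers to be constant. Infinite products then contain elements which decompose into fillers without end, and maps out of these exist only if the target has further fillers to receive them. The new fillers create the same problem again. In Section~\ref{sec:removing} we show that this process closes off after transfinitely many steps. The main tool there is a homotopy-invariant form of the congruence closure of term graphs~\cite{NO}.

\section{One exception suffices}\label{sec:one}

\subsection{Background and statement of results}

Model categories are complete and cocomplete, and are called Quillen equivalent if they are joined by a chain of Quillen equivalences. We use two standard facts. The first is Dugger's theorem~\cite{Dugger}, in its injective form: every combinatorial model category is Quillen equivalent to a left Bousfield localization $\N$ of the injective model structure on simplicial presheaves over a small category. The cofibrations of $\N$ are the monomorphisms, and its weak equivalences are closed under transfinite composition. The second is the \emph{reflection theorem}~\cite[Theorems~1.39 and~2.48]{AR}: a full subcategory of a locally presentable category which is closed under limits, and under $\lambda$-filtered colimits for some regular $\lambda$, is reflective and locally presentable.

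Our results are as follows.

\begin{Thm}\label{thm:one}
Every combinatorial model category is Quillen equivalent to a combinatorial model category in which every object is fibrant and every non-terminal object is cofibrant. If every map out of the terminal object of the homotopy category is invertible, then the terminal object may be taken to be cofibrant too.
\end{Thm}

The second sentence applies, for example, to associative or commutative ring spectra. It cannot be extended to the general case:

\begin{Thm}\label{thm:no}
Let $\M$ be any model category whose homotopy category is equivalent to that of $\partial\Delta^1/\sSet$, with the Kan--Quillen model structure. If all objects of $\M$ are fibrant, then its terminal object is not cofibrant.
\end{Thm}

\begin{Thm}\label{thm:all}
Each of the following is Quillen equivalent to a combinatorial model category in which every object is bifibrant:
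\begin{enumerate}[(i)]
\item simplicial sets, with the Kan--Quillen model structure;
\item simplicial sets, with the Joyal model structure;
\item any combinatorial model category whose homotopy category has a zero object.
\end{enumerate}
\end{Thm}

\subsection{Cloven objects}

Fix $\N$ as above, and a set $J$ of generating trivial cofibrations $A_j\subsetneq B_j$. By an \emph{element} of a simplicial presheaf $X$ we mean an element of any of the sets $X(d)_n$.

\begin{Defn}\label{def:cloven}
A \emph{cloven object} is an $X\in\N$ together with a chosen extension $m\colon B_j\to X$ of each map $a\colon A_j\to X$. We call $m$ a \emph{mark}, with \emph{shape} $j$ and \emph{input} $a$, and write
\[
\inp(m)=m(A_j),\qquad \intr(m)=m(B_j\setminus A_j),\qquad \im(m)=m(B_j).
\]
The set $\intr(m)$ is the \emph{interior} of $m$. We write $m\prec n$ if $\intr(m)$ meets $\inp(n)$. Cloven objects and mark-preserving maps form a category $\Clov(J)$.
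\end{Defn}

This category is locally presentable, and the forgetful functor $U$ to $\N$ is a right adjoint which creates limits and sufficiently filtered colimits; compare~\cite[\S2.2]{GKR}. By~\cite{Nikolaus}, it has a combinatorial model structure whose weak equivalences and fibrations are created by $U$. All objects are fibrant, and $U$ is a right Quillen equivalence.

\begin{Defn}
A cloven object is \emph{well founded} if each mark of shape $j$ is injective on $B_j\setminus A_j$, distinct marks have disjoint interiors, and there is no infinite sequence $\cdots\prec m_2\prec m_1\prec m_0$.
\end{Defn}

\begin{Prop}\label{prop:schreier}
A cloven object is cofibrant if and only if it is well founded. Cofibrant objects are closed under subobjects and non-empty products.
\end{Prop}

\begin{proof}
Let $(X\to Y_i)$ be a non-empty, jointly monic family of maps to well-founded objects. The first and third conditions pass to $X$ from any one of the $Y_i$. If two marks of $X$ have interiors which meet, then their images agree in every $Y_i$, and so they are equal. Thus $X$ is well founded, and it remains to prove the first sentence.

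Let $X$ be well founded and $p\colon Y\to X$ a trivial fibration. Well-order the marks $m_\alpha$ of $X$ compatibly with $\prec$, and put $X_\alpha=\bigcup_{\beta<\alpha}\im(m_\beta)$. Suppose that a section of $Up$ is given on $X_\alpha$. We extend it to $X_\alpha\cup\inp(m_\alpha)$ using that $Up$ is a trivial fibration. This subobject misses $\intr(m_\alpha)$, so $X_{\alpha+1}$ is obtained from it by pushing out $A_j\to B_j$. We may therefore extend the section by sending $m_\alpha$ to the mark of $Y$ with the appropriate input. Once all marks are dealt with, we extend to the whole of $X$. The result is a mark-preserving section of $p$, so $X$ is cofibrant.

Conversely, given a cloven $Y$, we build a chain of presheaves $Z_\alpha$ over $Y$, starting from $\emptyset$. At each step we attach a cell for each lifting problem against a generating cofibration of $\N$. We also attach a copy of $B_j$ along each $A_j\to Z_\alpha$ which is not yet an input; we declare it a mark, and send it to the corresponding mark of $Y$. At a large enough regular cardinal we obtain a well-founded cloven object $Z$ with a trivial fibration $Z\to Y$. If $Y$ is cofibrant, then it is a retract of $Z$, and so well founded.
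\end{proof}

\subsection{Restricting the model structure}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $\M\subseteq\Clov(J)$ be the full subcategory of objects which are cofibrant or terminal. By Proposition~\ref{prop:schreier} it is closed under limits. The same result shows that, if $1$ is not cofibrant, then it has no map to a cofibrant object.

Let $\lambda$ be an uncountable regular cardinal exceeding the sizes of the site and of the $B_j$. A failure of well-foundedness involves countably many marks, so in a $\lambda$-filtered colimit it already occurs at some stage. A filtered diagram in $\M$ containing a non-cofibrant object is eventually terminal. Thus $\M$ is closed under $\lambda$-filtered colimits, and so is reflective and locally presentable.

Restrict the three classes of maps to $\M$. A map of $\M$ is either invertible or has cofibrant domain, so its two factorizations can be formed in $\M$. The other axioms are inherited. The reflections of the generating (trivial) cofibrations generate, so $\M$ is a combinatorial model category, and its objects are as required. The inclusion into $\Clov(J)$ is right Quillen and creates weak equivalences, and the unit is invertible at cofibrant objects. It is therefore a Quillen equivalence.

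Suppose now that every map out of $1$ in $\Ho(\N)$ is invertible. Call an object \emph{contractible} if it is weakly equivalent to $1$; then contractible objects map only to contractible ones. Let $\M'$ be obtained from $\M$ by discarding the non-terminal contractible objects. It is closed under limits. It is also closed under $\lambda$-filtered colimits: if such a colimit $X$ is contractible, then there is a map $1\to UX$, which factors through some stage, and that stage must be terminal.

We keep the weak equivalences and fibrations, and add all maps $X\to1$ to the cofibrations. A map with non-terminal codomain factorizes as before, and $X\to1$ factorizes as $X\to1\to1$ and as $X\to X\to1$. The new cofibrations lift against trivial fibrations, since in any such lifting problem the trivial fibration has terminal domain and codomain. No new trivial cofibrations appear. Thus $\M'$ is a model category with all objects bifibrant. The reflection sends a cofibrant object of $\Clov(J)$ to itself or, if it is contractible, to $1$. It follows as before that $\M'$ is combinatorial and Quillen equivalent to $\Clov(J)$.
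\end{proof}

\section{The obstruction}\label{sec:obstruction}

An object of a category is \emph{subterminal} if every object has at most one map to it.

\begin{Prop}\label{prop:obstruction}
Let $\M$ be a model category in which all objects are fibrant and $1$ is cofibrant. If every subterminal object of $\Ho(\M)$ is terminal, then $\Ho(\M)(1,X)$ has at most one element for each $X$.
\end{Prop}

\begin{proof}
Any two such elements are represented by maps $p,q\colon1\to X$ of $\M$. Their equalizer $E$ is subterminal in $\M$. Being fibrant, it is also subterminal in $\Ho(\M)$, and so terminal there. Hence $E\to1$ is a trivial fibration. It has a section because $1$ is cofibrant, and so $p=q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:no}]
Let $E$ be a Kan complex under $\partial\Delta^1$ which is subterminal in the homotopy category. Considering maps out of $\partial\Delta^1\sqcup E$, we see that the identity of $E$ is homotopic to a constant map. So $E$ is contractible, and the only subterminal object is the terminal one.

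On the other hand, $\Delta^1$ is a cofibrant replacement of $1$. Maps $1\to X$ in the homotopy category are thus homotopy classes of paths between the two base points of $X$, and for a circle there are infinitely many of these. Now apply Proposition~\ref{prop:obstruction}.
\end{proof}

\section{Removing the exception}\label{sec:removing}

It remains to prove Theorem~\ref{thm:all}. In cases (i) and (ii), let $\X=\sSet$ with the given model structure. In case (iii), choose $\N$ as before, over a non-empty site, and let $\X=1/\N$. This is Quillen equivalent to $\N$, since $\emptyset\to1$ is a trivial cofibration.

In each case the cofibrations of $\X$ are the monomorphisms, so that $\X$ is left proper, and the weak equivalences are closed under transfinite composition. Limits, pushouts and filtered colimits are computed elementwise.

A \emph{point} of $X\in\X$ is a map $1\to X$. A map is \emph{constant} if it factors through a point, and an element is \emph{trivial} if it lies in the image of a point. Thus the trivial elements are the vertices and their degeneracies in cases (i) and (ii), and the base points in case (iii). Distinct points have disjoint images, and every non-empty object has a point.

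Fix an uncountable regular cardinal $\kappa$, larger than the site, such that the cofibrations and the trivial cofibrations of $\X$ are generated by those between objects with fewer than $\kappa$ elements.

\subsection{Marked objects}

The following three definitions are relative to a well-ordered set $\Sigma$ of \emph{shapes}. Each shape is a cell $A_j\subsetneq B_j$, in the sense of Definition~\ref{def:cell}, whose proper marks have shapes smaller than $j$. We construct $\Sigma$ recursively afterwards.

\begin{Defn}
A \emph{marked object} is an $X\in\X$ together with, for each $j\in\Sigma$, a set of maps $B_j\to X$, the \emph{marks} of shape $j$. We require that all constant maps are marks, and that $mk$ is a mark whenever $m$ is a mark of shape $j$ and $k$ is a mark of $B_j$. A \emph{morphism} is a map which preserves marks. We regard an object of $\X$ as marked by its constant maps only.

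A mark is \emph{proper} if it is not constant. The \emph{input} of a mark is its restriction to $A_j$, and for proper marks we use the notation of Definition~\ref{def:cloven}. The \emph{submarks} of a proper mark $m$ are the marks $mk$ with $k$ proper.

Two distinct marks with the same shape and input are \emph{duplicates}. A marked object is \emph{reduced} if it has no duplicates, and \emph{cloven} if each map $A_j\to X$ is the input of exactly one mark of shape $j$.
\end{Defn}

\begin{Defn}
A marked object is \emph{tame} if its proper marks satisfy the following axioms.
\begin{enumerate}[(T1)]
\item The interior of $m$ contains no trivial element, and the input of $m$ is not constant.
\item If $\intr(m)$ meets $\intr(n)$, and the shape of $n$ is at most that of $m$, then $n=m$ or $n$ is a submark of $m$.
\item There is no cycle $m_0\prec m_1\prec\cdots\prec m_r=m_0$ with $r\geq1$.
\item Let $m$ have shape $j$, and let $g$ be a morphism from $B_j$ to a reduced object. If $g$ identifies all pairs of elements of $A_j$ which $m$ identifies, then it identifies all pairs of elements of $B_j$ which $m$ identifies.
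\end{enumerate}
\end{Defn}

Tameness is inherited by a marked subobject, even if some of the marks are omitted.

\begin{Defn}\label{def:cell}
A \emph{cell} is an inclusion $A\subsetneq B$ of an unmarked object in a tame one, such that $A$ contains all trivial elements of $B$, and each proper mark $k$ of $B$ has
\[
\intr(k)\cap A=\emptyset\qquad\text{and}\qquad\inp(k)\not\subseteq A.
\]
A cell is \emph{small} if $B$ has fewer than $\kappa$ elements and proper marks. It is \emph{acyclic} if $A\to B$ is a weak equivalence of $\X$.
\end{Defn}

For $\alpha<\kappa$, let $\Sigma_\alpha$ be a set of representatives for the small acyclic cells over $\bigcup_{\beta<\alpha}\Sigma_\beta$ which have not yet been listed. Let $\Sigma$ be the union of the $\Sigma_\alpha$, well-ordered so that earlier stages come first. Enlarging the set of shapes does not affect which objects are tame. Since $\kappa$ is regular, \emph{every small acyclic cell over $\Sigma$ is isomorphic to a shape}.

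Because shapes are cells, a submark $n$ of $m$ has smaller shape than $m$ and satisfies
\begin{equation}\label{eq:sub}
\im(n)\subseteq\im(m),\qquad\intr(n)\subseteq\intr(m),\qquad m\prec n.
\end{equation}
In the presence of (T1), submarks are proper, and a submark of a submark is a submark.

\begin{Lemma}\label{lem:attach}
Let $W$ be tame, $A\subsetneq B$ a cell, and $a\colon A\to W$ any map. Then $P=W\sqcup_AB$, marked by the marks of $W$ and the images of those of $B$, is tame. If the cell is a shape and $a$ is not constant, then $P$ remains tame when $\iota\colon B\to P$ is declared to be a mark.
\end{Lemma}

\begin{proof}
The set $B\setminus A$ embeds as the complement of $W$, and all trivial elements of $P$ lie in $W$. The interiors of the new marks lie in $B\setminus A$, and the input of each $\iota k$ meets it. This gives (T1) and (T2).

No new mark precedes an old one or $\iota$, and $\iota k\prec\iota k'$ just when $k\prec k'$. This gives (T3).

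Two distinct elements of $\im(k)$ which are identified by $\iota$ lie in $A$, and so in $\inp(k)$. Thus (T4) for $\iota k$ follows from (T4) for $k$. It is clear for $\iota$ itself, which is injective outside $A$.
\end{proof}

\subsection{Reduction}

Let $P$ be tame but not reduced, and choose duplicates $n,n'$ of the least possible shape $j$. By (T1) both are proper. We call their coequalizer $q\colon P\to P'$, marked by the images of the marks of $P$, a \emph{merge of shape $j$}.

\begin{Lemma}\label{lem:merge}
The rule $n(b)\mapsto n'(b)$ is a bijection between the disjoint sets $\intr(n)$ and $\intr(n')$, and $q$ identifies only the elements paired by it. The map $q$ is a weak equivalence and $P'$ is tame.
\end{Lemma}

We first draw the consequences, since the proof uses them inductively. Starting from a tame $P$, perform merges repeatedly, taking colimits at limit stages. Such a colimit is tame: a failure of (T1)--(T3) would occur at an earlier stage, and (T4) holds because any two elements identified in the colimit are identified at some stage. Each merge is a proper quotient, so the process stops. It yields a \emph{reduction} $P\to\bar P$. This is a surjective weak equivalence onto a reduced tame object, through which every morphism from $P$ to a reduced object factors uniquely. It identifies only elements lying in interiors.

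For a shape $j$ and a surjection $a\colon A_j\to N$ in $\X$, let $Q(a)$ be the reduction of $N\sqcup_{A_j}B_j$. Only merges of shapes smaller than $j$ are needed to form it, and $N\subsetneq Q(a)$ is an acyclic cell. Now let $m$ be a proper mark of shape $j$ in an object with no duplicates of smaller shape, and let $a\colon A_j\to\inp(m)$ be its input. Then $m$ induces a surjection $Q(a)\to\im(m)$, and
\begin{equation}\label{eq:generic}
\text{$m$ satisfies (T4)}\iff\text{$Q(a)\to\im(m)$ is bijective.}
\end{equation}
Indeed, one direction is the universal property of $Q(a)$, and the other follows on applying (T4) to $B_j\to Q(a)$.

\begin{proof}[Proof of Lemma~\ref{lem:merge}]
We argue by induction on $j$, so that~\eqref{eq:generic} is available for $n$ and $n'$. It shows that $\im(n)$ and $\im(n')$ are both isomorphic, under $B_j$, to the same object $Q(a)$. By (T2) and (T3) they intersect exactly in $N=\inp(n)=\inp(n')$. This proves the first sentence. It also exhibits $q$ as the pushout of the weak equivalence $Q(a)\sqcup_NQ(a)\to Q(a)$ along a monomorphism, so $q$ is a weak equivalence.

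We write $y\leftrightarrow y'$ for the pairing of $\intr(n)$ with $\intr(n')$. Let $K$ consist of $n$, $n'$ and their submarks. Each member of $K$ has a \emph{twin} on the other side, with the same image under $q$. By (T2) and~\eqref{eq:sub}, a proper mark $m\notin K$ whose interior meets $\intr(n)$ has $n$ as a submark, so that $\intr(m)$ meets $N$; and likewise for $n'$. Hence:
\begin{equation}\label{eq:star}
\text{if $m\notin K$ and $\intr(m)$ meets $\im(n)\cup\im(n')$, then $m\prec n$ and $m\prec n'$.}
\end{equation}

Axiom (T1) holds in $P'$ because no trivial element is identified with any other element.

For (T2), suppose that $\intr(qm)$ meets $\intr(qm')$, and that the shape of $m'$ is at most that of $m$. We are done if $\intr(m)$ meets $\intr(m')$. Otherwise, by symmetry, we have $y\in\intr(m)$ and $y'\in\intr(m')$ for some pair $y\leftrightarrow y'$. If $m'\in K$, its twin has $y$ in its interior, and we are done again. If not, then both shapes exceed $j$, so $n$ is a submark of $m$ and $n'$ is a submark of $m'$. Then $N$ lies in $\im(m)\cap\im(m')$ and meets both interiors. As these interiors are disjoint, we get $m\prec m'\prec m$, a contradiction.

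For (T3), consider a cycle in $P'$, and choose representatives in $P$ for its terms. If all lie in $K$, we may take them on the side of $n$. Since $q$ is injective on $\im(n)$, they then form a cycle in $P$. Otherwise, let $m$ and $m'$ be successive terms outside $K$, possibly equal, and possibly separated by terms in $K$. Either $m\prec m'$ in $P$, or else $\intr(m)$ meets $\im(n)\cup\im(n')$ and $\inp(m')$ meets $\intr(n)\cup\intr(n')$. In the latter case~\eqref{eq:star} gives $m\prec n\prec m'$ or $m\prec n'\prec m'$. So again we obtain a cycle in $P$.

For (T4), let $g$ be as in that axiom for $qm$. By (T4) for $m$ we have $g=\bar gm$ for a map $\bar g$ defined on $\im(m)$. We must show that $\bar g(y)=\bar g(y')$ whenever $y\leftrightarrow y'$ both lie in $\im(m)$. This holds by assumption if both lie in $\inp(m)$, so suppose that $y\in\intr(m)$. Since $y'\notin\im(n)$, the mark $m$ is neither $n$ nor a submark of $n$. Thus $n=mk$ for some $k$, and $m\prec n'$. By (T3) we then have $y'\notin\inp(m)$, so that also $n'=mk'$ for some $k'$. The marks $gk$ and $gk'$ have the same input, and so are equal, since the target of $g$ is reduced. Hence $\bar gn=\bar gn'$.
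\end{proof}

During a reduction, the interior of a mark can absorb elements which were not originally in it. The next lemma says that this happens in a well-founded way.

\begin{Lemma}\label{lem:rank}
Let $r\colon P\to P_t$ be a stage in the reduction of a tame object, and $n$ a proper mark of $P_t$. The elements of $r^{-1}(\intr n)$ can be given ordinal ranks so that each such element $x$ lies in the interior of a mark $l$ of $P$ for which:
\begin{enumerate}[(i)]
\item $rl$ is $n$ or a submark of $n$;
\item no element of $\intr(l)$ has greater rank than $x$;
\item every element of $\inp(l)\cap r^{-1}(\intr n)$ has smaller rank than $x$.
\end{enumerate}
We call such an $l$ a \emph{witness} for $x$.
\end{Lemma}

\begin{proof}
Let $T_t(n)$ be the least set $T$ of elements of $P$ which contains $\intr(l)$ whenever $l$ satisfies (i) and $\inp(l)\subseteq T\cup r^{-1}(\inp n)$. It suffices to show that $r^{-1}(\intr n)\subseteq T_t(n)$, for we may then rank elements by the step at which they enter $T_t(n)$.

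We use induction on $t$. The case $t=0$ is clear. The set $T_t(n)$ can only grow as $n$ is carried to later stages, and this deals with limit ordinals. So let $q\colon P_t\to P_{t+1}$ merge $n_1$ and $n_1'$, and suppose that $qr(x)\in\intr(qm)$.

We are done if $r(x)\in\intr(m)$. Otherwise, by symmetry, $r(x)\in\intr(n_1')$ and $\intr(m)$ meets $\intr(n_1)$ in the paired element. If $m$ is $n_1$ or a submark of it, we replace $m$ by its twin and are done. In the remaining case $n_1$ is a submark of $m$, and we claim that $T_t(n_1')\subseteq T_{t+1}(qm)$. Each mark used in building $T_t(n_1')$ is sent by $qr$ to a submark of $qm$. Moreover,
\[
r^{-1}(\inp n_1')=r^{-1}(\inp n_1)\subseteq r^{-1}(\im m)\subseteq T_{t+1}(qm)\cup(qr)^{-1}(\inp qm)
\]
by the inductive hypothesis for $m$. The claim thus follows by induction on the construction of $T_t(n_1')$. Since $x\in T_t(n_1')$, this completes the proof.
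\end{proof}

\subsection{Limits of tame objects}

We can now prove the analogue of the closure properties in Proposition~\ref{prop:schreier}. This time the empty product is included.

\begin{Prop}\label{prop:limits}
Let $X$ be cloven, and let $(X\to Y_i)$ be a jointly monic family of morphisms to tame cloven objects. Then $X$ is tame.
\end{Prop}

\begin{proof}
We write $m_i$ and $x_i$ for images in $Y_i$. If $m$ is proper, then some $m_i$ is proper. For $x\in\intr(m)$, the element $x_i$ is non-trivial just when $m_i$ is proper. Since $X$ is also reduced, (T1) follows.

If $m\prec n$ and $m_i$ is proper, then $\inp(n_i)$ contains a non-trivial element, so $n_i$ is proper. A cycle in $X$ would thus give a cycle in some $Y_i$, and this proves (T3).

For (T2), suppose first that $m$ and $n$ have the same shape and share an interior element $x$. If $x_i$ is non-trivial, then $m_i=n_i$ by (T2) in $Y_i$. If it is trivial, then $m_i$ and $n_i$ are constant at the same point. Hence $m=n$.

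We treat unequal shapes by induction on the shape $j$ of $m$. Let $n$ have smaller shape, with $\intr(n)$ meeting $\intr(m)$. Choose $i$ with $m_i$ proper; then $n_i$ is a submark of $m_i$. By~\eqref{eq:generic}, the map $r\colon\inp(m_i)\sqcup_{A_j}B_j\to\im(m_i)$ is a reduction. We apply Lemma~\ref{lem:rank} to $r$ and $n_i$. Choose $b\in B_j\setminus A_j$ of least rank such that $m(b)\in\intr(n)$, and regard a witness for $b$ as a mark $l$ of $B_j$. Then $\intr(ml)$ meets $\intr(n)$.

If $l$ had smaller shape than $n$, then $ml$ would be a submark of $n$, by the inductive hypothesis. By~\eqref{eq:sub}, $m$ would then send some element of $\inp(l)$ into $\intr(n)$, and this element would have smaller rank than $b$. So $l$ and $n$ have the same shape, and $n=ml$ as required.

For (T4), let $m$ be proper with input $a\colon A_j\to N=\inp(m)$, and write $Q=Q(a)$. By~\eqref{eq:generic} we must show that the induced morphism $\pi\colon Q\to X$ is injective. Choose $i$ with $m_i$ proper, and form $P_0=\inp(m_i)\sqcup_NQ$. This is tame by Lemma~\ref{lem:attach}. Let $P_t$ be the stages of its reduction, with last stage $P_\infty$, and let $r_t\colon Q\to P_t$ be the induced morphisms. By the universal property of reductions and~\eqref{eq:generic}, we have $P_\infty\cong\im(m_i)$. Hence
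\begin{equation}\label{eq:pi}
\pi(x)=\pi(x')\implies r_\infty(x)=r_\infty(x').
\end{equation}
It is therefore enough to prove that $(r_t,\pi)\colon Q\to P_t\times X$ is injective for every $t$. This holds for $t=0$, because $r_0$ identifies only elements of $N$, on which $\pi$ is injective. It clearly passes to limit stages.

Assume it for $t$, and let the next step merge $n$ and $n'$. Call a pair $(x,x')$ in $Q$ \emph{bad} if
\[
\pi(x)=\pi(x'),\qquad r_t(x)\in\intr(n),\qquad r_t(x')\in\intr(n').
\]
The statement for $t+1$ will follow if there are no bad pairs. Suppose there is one, and rank its members by Lemma~\ref{lem:rank}, applied to $n$ and $n'$ respectively. Take a bad pair whose pair of ranks is minimal in the product order. Regard witnesses for $x$ and $x'$ as marks $l$ and $l'$ of $Q$. By symmetry we may assume that the shape of $l$ is at most that of $l'$. The interiors of $\pi l$ and $\pi l'$ meet, so by (T2) in $X$ we have $\pi l=\pi l''$, where $l''$ is $l'$ or a submark of $l'$.

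If $r_tl=n$, then comparing shapes gives $r_tl'=n'$ and $l''=l'$. The inputs of $l$ and $l'$ then agree under both $r_t$ and $\pi$, and so are equal. Since $Q$ is reduced we get $l=l'$, contradicting $n\neq n'$.

So $r_tl$ is a submark of $n$, and by~\eqref{eq:sub} there is an element $c$ in the domain of its input with $r_tl(c)\in\intr(n)$. Put $x_1=l(c)$ and $x_1'=l''(c)$. Then $\pi(x_1)=\pi(x_1')$ and $r_t(x_1')\in\im(n')$. We cannot have $r_t(x_1')\in\inp(n')=\inp(n)$, since by~\eqref{eq:pi} the image of $n$ would then precede itself in $P_\infty$. Hence $(x_1,x_1')$ is bad. But $x_1\in\inp(l)$ has smaller rank than $x$, while $x_1'\in\im(l')$ has rank at most that of $x'$. This contradicts minimality.
\end{proof}

Call a marked object \emph{thin} if each element lies in the interior of fewer than $\kappa$ proper marks. Let $\M$ be the category of thin, tame, cloven objects.

\begin{Prop}\label{prop:lp}
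The category $\M$ is locally presentable, and the forgetful functor $U\colon\M\to\X$ preserves limits and sufficiently filtered colimits.
\end{Prop}

\begin{proof}
A cleavage amounts to functions $\X(A_j,X)\to\X(B_j,X)$ subject to equations. So the category $\Clov(\Sigma)$ of cloven objects is built from $\X$ by inserters and equifiers of right adjoint functors. As in~\cite[\S2.3]{GKR}, it is therefore locally presentable by~\cite[Theorem~2.18]{Bird}. Its limits and $\kappa$-filtered colimits are formed in $\X$.

In the situation of Proposition~\ref{prop:limits}, the marks having a given element $x$ in their interior have distinct shapes. They remain proper in any $Y_i$ for which $x_i$ is non-trivial. So $X$ is thin if the $Y_i$ are, and $\M$ is closed under limits.

Now take a regular $\lambda$ greater than $\kappa$ and $|\Sigma|$. Any set of fewer than $\lambda$ marks in a $\lambda$-filtered colimit lifts to some stage, in such a way that the union of the images maps injectively and trivial elements lift to trivial ones. Each of (T1)--(T4) concerns finitely many marks, and by (T2) thinness at a given element concerns at most $|\Sigma|$. So $\M$ is closed under $\lambda$-filtered colimits, and the reflection theorem applies.
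\end{proof}

\subsection{The model structure}

Let $I$ be a set of representatives for the small cells, together with the monomorphisms between unmarked objects with fewer than $\kappa$ elements. Let $J\subseteq I$ now consist of those which are weak equivalences in $\X$. Lifting properties are taken among marked objects. A morphism of $\M$ is a \emph{weak equivalence} if it is one in $\X$, a \emph{fibration} if it is $J$-injective, and a \emph{cofibration} if it has the left lifting property against the $I$-injective morphisms of $\M$.

\begin{Lemma}\label{lem:factor}
Let $K$ be $I$, $J$ or $\emptyset$. Any morphism from a thin, tame, reduced object $X$ to a cloven object $Y$ factorizes as $X\xrightarrow{i}Z\xrightarrow{p}Y$, where $Z\in\M$, the morphism $p$ is $K$-injective, and $i$ has the left lifting property against $K$-injective morphisms of cloven objects. If $K\neq I$, then $i$ is a weak equivalence. If $K=\emptyset$, then $i$ is the universal morphism from $X$ to a cloven object.
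\end{Lemma}

\begin{proof}
We enlarge a thin, tame, reduced object $W$ over $Y$ by steps of two kinds.
\begin{enumerate}[(a)]
\item Given a map $A_j\to W$ which is not the input of a mark of shape $j$, attach $B_j$ along it as a new mark. Send this to the corresponding mark of $Y$, and reduce.
\item Given a lifting problem between $W\to Y$ and a member $A\to B$ of $K$, attach $B$ along $A$, and reduce.
\end{enumerate}
The result is tame by Lemmas~\ref{lem:attach} and~\ref{lem:merge}; attaching an unmarked object adds no proper marks and needs no reduction. It still maps to $Y$, since $Y$ is reduced.

Each proper mark of $B$ has an input which leaves $W$, so duplicates occur only among the new marks. The reduction thus identifies only elements outside $W$, and $W$ embeds in the result. There are fewer than $\kappa$ new proper marks, all with interiors outside $W$, so the result is thin. The embedding is a weak equivalence in case (a), and also in case (b) if $K=J$. It has the stated lifting property, by the universal property of reductions. In case (a), morphisms from $W$ to cloven objects extend uniquely.

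Unions of such chains are thin, tame and reduced. Starting from $X$, we perform $\kappa$ rounds, in each of which we deal with all outstanding inputs and lifting problems, and we let $Z$ be the union.
\end{proof}

\begin{Lemma}\label{lem:trivfib}
A morphism $p\colon Y\to Z$ of $\M$ is $I$-injective if and only if it is a fibration and a weak equivalence.
\end{Lemma}

\begin{proof}
If $p$ is $I$-injective, then it is $J$-injective and $Up$ is a trivial fibration. Conversely, if $p$ is a fibration and a weak equivalence, then $Up$ is a trivial fibration. It remains to solve a lifting problem against a small cell $A\subsetneq B$. It has a solution $u\colon B\to Y$ in $\X$, which need not preserve marks.

Let $E$ be the nerve of the free-living isomorphism, and put $C=(B\times E)\sqcup_{A\times E}A$, with end inclusions $i_0,i_1\colon B\to C$. Give $C$ the marks $i_1k$, for $k$ a mark of $B$. Then $i_0(B)\subsetneq C$, with unmarked domain, is a small cell. It is acyclic, being a pushout of $B\times\{0\}\cup A\times E\to B\times E$.

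The composite $C\to B\to Z$ preserves marks, and $u$ lifts it over $i_0(B)$. Since $p$ is a fibration, $u$ extends to a morphism $C\to Y$ over $Z$. Its composite with $i_1$ is the required solution.
\end{proof}

\begin{Prop}\label{prop:cofibrant}
Every object of $\M$ is fibrant and cofibrant.
\end{Prop}

\begin{proof}
Let $X\in\M$. It is injective with respect to small acyclic cells, since these are shapes. In case (iii) the shapes include the generating trivial cofibrations. In cases (i) and (ii) they include the horns, respectively the inner horns, of dimension at least two. So $UX$ is fibrant in $\X$, and $X$ is fibrant.

Now let $p\colon Y\to Z$ be $I$-injective and $f\colon X\to Z$ a morphism. Call a subobject $X'\subseteq UX$ \emph{closed} if it contains the trivial elements, and contains $\im(m)$ whenever it meets $\intr(m)$. Consider closed subobjects $X'$ equipped with a lift $g\colon X'\to Y$ of $f$ which preserves the marks with image in $X'$. The trivial elements form a closed subobject by (T1), and it has such a lift since $Up$ is a trivial fibration. Unions of chains of these pairs are again such pairs, since a proper mark with image in the union has its interior meeting some term. So there is a maximal pair $(X',g)$. We suppose that $X'\neq X$, and extend it.

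First suppose that some proper mark $m$ has $\inp(m)\subseteq X'$ but $\im(m)\not\subseteq X'$. Then $\intr(m)$ misses $X'$. The mark $m$ is not a submark of any $n$: otherwise $\intr(n)$ would meet $\inp(m)\subseteq X'$, giving $\im(m)\subseteq\im(n)\subseteq X'$. By (T2), it follows that $X'\cup\im(m)$ is closed, and that the proper marks which lie in it but not in $X'$ are $m$ and its submarks. Let $m'$ be the mark of $Y$ whose input is that of $m$ followed by $g$. By (T4), $m'$ factors through $\im(m)$, and $pm'=fm$ since $Z$ is cloven. So we can extend $g$ by sending $m$ to $m'$.

Now suppose that there is no such mark, and choose $x\notin X'$. Let $B$ be the least subobject which contains $x$, and contains $\im(m)$ whenever it meets $\intr(m)$. As $X$ is thin and $\kappa$ is regular and uncountable, $B$ has fewer than $\kappa$ elements and meets fewer than $\kappa$ interiors. Put $A=B\cap X'$, and give $B$ those proper marks of $X$ whose interiors meet $B\setminus A$. These interiors miss $X'$, since it is closed. By our supposition, none of these marks has its input within $A$. So $A\subsetneq B$ is a small cell, and $g|_A$ extends to a morphism $B\to Y$ lifting $f$. This extends $g$ to the closed subobject $X'\cup B$, preserving all marks which lie in it.

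In both cases we contradict maximality. So $X'=X$, and $f$ lifts through $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The category $\M$ is complete and cocomplete by Proposition~\ref{prop:lp}. The three classes of maps are closed under retracts, and the weak equivalences satisfy two-out-of-three. By Lemma~\ref{lem:trivfib}, cofibrations lift against trivial fibrations. Lemma~\ref{lem:factor}, with $K=I$ and $K=J$, provides the two factorizations. If $f$ is a trivial cofibration and $f=pi$ is its factorization for $K=J$, then $p$ is a trivial fibration. So $f$ is a retract of $i$, and lifts against fibrations. Thus $\M$ is a model category, and all its objects are bifibrant by Proposition~\ref{prop:cofibrant}.

For a marked object $B$ with fewer than $\kappa$ elements and proper marks, the functor on $\M$ sending $X$ to the set of morphisms $B\to X$ is continuous and accessible, and so representable. Hence the fibrations and the trivial fibrations are each detected by a set of maps of $\M$, and $\M$ is combinatorial.

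Finally, Lemma~\ref{lem:factor} with $K=\emptyset$ and $Y=1$ gives a left adjoint $F$ to $U$, whose unit $X\to UFX$ is a weak equivalence. The functor $U$ preserves fibrations and creates weak equivalences, and all objects of $\M$ are fibrant. So $F\dashv U$ is a Quillen equivalence between $\X$ and $\M$.
\end{proof}

\begin{Rk}
By Theorems~\ref{thm:one} and~\ref{thm:no}, the least number of non-bifibrant objects, up to isomorphism, in a model of a given combinatorial homotopy theory is zero or one, and both values occur. We have not characterized the theories for which it is zero: Proposition~\ref{prop:obstruction} gives a necessary condition, and Theorems~\ref{thm:one} and~\ref{thm:all} give sufficient ones. We also make no claim that the models constructed here are simplicial or monoidal.
\end{Rk}

\end{document}
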